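# Concentration and functional inequalities under entropic curvature: the Erbar–Fathi conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar and Fathi conjectured two discrete analogues of E. Milman's theorems for Markov chains with entropic Ricci curvature bounded below. We settle both. Gaussian concentration implies a modified log-Sobolev inequality, with no dependence on dimension, degree or transition rates. Exponential concentration does not imply a uniform Poincaré inequality, but it does after a correction for the length of one jump. We also show that, up to such a correction, the spectral gap is determined by the first moments of Lipschitz functions. The main tool is an exact chain rule in the density-dependent Γ-calculus of Kamtue, Liu, Münch and Peyerimhoff.

## 1. Setting and results

Let $Q$ be irreducible transition rates on a finite set $X$ with $|X|\ge2$, reversible for a probability measure $\pi$. Write
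$$\nabla v(x,y)=v(y)-v(x),\qquad \Delta v(x)=\sum_yQ(x,y)\nabla v(x,y),\qquad P_t=e^{t\Delta},$$
and $\langle u,v\rangle=\pi(uv)$. A *density* is a function $\rho\ge0$ with $\pi(\rho)=1$, such as $\delta_x=\mathbf 1_x/\pi(x)$. With the logarithmic mean $\theta(a,b)=\int_0^1a^{1-p}b^p\,dp$, put
$$\mathcal A_\rho(u,v)=\tfrac12\sum_{x,y}\theta(\rho_x,\rho_y)\,\nabla u(x,y)\nabla v(x,y)\,Q(x,y)\pi(x).$$
We abbreviate $\mathcal A_\rho(v)=\mathcal A_\rho(v,v)$. The Dirichlet form is $\mathcal E=\mathcal A_{\mathbf 1}$.

Let $H(\rho)=\pi(\rho\log\rho)$ and $I(\rho)=\mathcal E(\rho,\log\rho)$. The spectral gap is denoted by $\lambda$. The modified log-Sobolev constant $\alpha$ is the largest number with $\alpha H\le I$ on positive densities.

By [EF, Theorem 3.1], the entropic curvature bound $\mathrm{Ric}\ge-\kappa$ of Erbar and Maas [EM] is equivalent to
$$\mathcal A_\rho(P_tv)\le e^{2\kappa t}\mathcal A_{P_t\rho}(v)\qquad\text{for all densities }\rho,\text{ all }v\text{ and all }t\ge0.\tag{1}$$
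We use curvature only in this form, and always take $\kappa\ge0$.

The squared distance $d_{\mathcal W}(x,y)^2$ is the infimum of $\int_0^1\mathcal A_{\rho_r}(\xi_r)\,dr$ over curves of densities from $\delta_x$ to $\delta_y$ satisfying $\frac d{dr}\langle\rho_r,v\rangle=\mathcal A_{\rho_r}(\xi_r,v)$ for all $v$. Define also
$$\operatorname{Lip}(v)^2=\sup_{\rho\text{ density}}\mathcal A_\rho(v).$$
We consider two concentration profiles, for $r\geq 0$:
$$\beta_{\mathcal W}(r)=\sup_{\pi(A)\ge1/2}\pi\big(d_{\mathcal W}(\cdot,A)>r\big),$$
$$\beta(r)=\sup\{\pi(v>r):\operatorname{Lip}(v)\le1,\ \pi(v\le0)\ge\tfrac12\}.$$
Cauchy–Schwarz gives $|v(x)-v(y)|\le\operatorname{Lip}(v)\,d_{\mathcal W}(x,y)$. Hence $\beta\le\beta_{\mathcal W}$, so a bound on $\beta$ is the weaker hypothesis.

### Previous results

On weighted manifolds of non-negative curvature, Milman [M1] proved that first moments of Lipschitz functions determine the spectral gap up to universal constants. In [M2] he proved that concentration at rate $e^{-\gamma r^2}$ implies a log-Sobolev inequality when $\mathrm{Ric}\ge-\kappa$ and $\gamma>\kappa/2$. Other approaches from concentration to functional inequalities are in [L, GRS].

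For chains with $\mathrm{Ric}\ge0$, Erbar and Fathi [EF] proved $\lambda,\alpha\ge c/\operatorname{diam}(X,d_{\mathcal W})^2$, with variants under a square-exponential moment bound. These estimates deteriorate with the dimension, which led them to two conjectures.

* **[EF, Conjecture 6.9].** If $\mathrm{Ric}\ge0$ and $\beta_{\mathcal W}(r)\le Me^{-\gamma r}$, then $\lambda$ is bounded below in terms of $M$ and $\gamma$ alone.
* **[EF, Conjecture 6.10].** If $\mathrm{Ric}\ge-\kappa$, $\beta_{\mathcal W}(r)\le Me^{-\gamma r^2}$ and $\kappa/\gamma$ is small enough, then $\alpha$ is bounded below in terms of $\kappa$, $M$ and $\gamma$ alone.

Münch [Mü] answered the analogous questions for non-negative *Ollivier* curvature, with constants involving the smallest transition rate. That condition neither implies nor follows from non-negative entropic curvature [KLMP2]. To my knowledge, both conjectures have remained open for entropic curvature.

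### New results

Throughout, $c,C>0$ are universal constants unless arguments are shown, and $M\ge1$, $\gamma>0$.

**Theorem 1 (Conjecture 6.10 holds).**

(a) If $\mathrm{Ric}\ge0$ and $\beta(r)\le Me^{-\gamma r^2}$ for all $r$, then
$$\alpha\ge\frac{c\,\gamma}{\log(2M)}.$$
Conversely, every chain satisfies $\beta(r)\le2e^{-\alpha r^2/8}$.

(b) If $\mathrm{Ric}\ge-\kappa$ and $\beta_{\mathcal W}(r)\le Me^{-\gamma r^2}$ for all $r$, with $\gamma>\kappa/2$, then $\alpha\ge c(M,\kappa/\gamma)\,\gamma$.

Part (a) weakens the conjectured hypothesis to one that is also necessary. Part (b) reaches Milman's Riemannian threshold, for every $M$.

Define the *jump length* and the *first-moment constant* by
$$\ell=\sup_{\operatorname{Lip}(v)\le1}\ \max_{Q(x,y)>0}|\nabla v(x,y)|,\qquad\sigma=\sup_{\operatorname{Lip}(v)\le1}\pi\big(|v-\pi(v)|\big).$$
Testing with $\rho=(\delta_x+\delta_y)/2$ gives $\ell^2\le2/Q_{\min}$, where $Q_{\min}$ is the smallest positive rate.

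**Theorem 2 (Conjecture 6.9 fails, and its correction).**

(a) There are chains with $\mathrm{Ric}\ge0$, $\beta_{\mathcal W}(r)\le e^{-r}$ and arbitrarily small $\lambda$.

(b) If $\mathrm{Ric}\ge0$ and $\beta(r)\le Me^{-\gamma r}$ for all $r$, then
$$1/\lambda\le C(S^2+S\ell),\qquad S=\log(2M)/\gamma.$$
The chains in (a) attain this bound up to a universal factor.

**Theorem 3 (first moments suffice).** If $\mathrm{Ric}\ge0$, then
$$\sigma^2\le1/\lambda\le C(\sigma^2+\ell^2).$$

Theorems 1(a) and 3 contain the two diameter bounds of [EF] quoted above, up to constants.

### Standard facts

We use $\frac d{dt}H(P_t\rho)=-I(P_t\rho)$, the bound $4\mathcal E(\sqrt\rho)\le I(\rho)$, and the entropy inequality
$$\langle\rho,u\rangle\le H(\rho)+\log\pi(e^u).\tag{2}$$
For $\rho>0$ we have $\mathcal E(\rho,v)=\mathcal A_\rho(\log\rho,v)$. So Cauchy–Schwarz and (1) give
$$I(P_t\rho)=\mathcal A_\rho(\log\rho,P_t\log P_t\rho)\le e^{\kappa t}\sqrt{I(\rho)I(P_t\rho)},$$
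that is,
$$I(P_t\rho)\le e^{2\kappa t}I(\rho).\tag{3}$$
If $\kappa=0$, it follows that $t\mapsto H(P_t\rho)$ is convex and $tI(P_t\rho)\le H(\rho)$. In that case (1) also gives $\operatorname{Lip}(P_tv)\le\operatorname{Lip}(v)$.

Multiplying $Q$ by $s$ multiplies $\lambda,\alpha,\kappa$ by $s$ and divides all lengths by $\sqrt s$. Finally, $\beta\le\frac12$, and a weighted geometric mean gives
$$\min(\tfrac12,Me^{-x})\le e^{-qx},\qquad q=\log2/\log(2M).\tag{4}$$

## 2. A chain rule and Lipschitz interpolation

Kamtue, Liu, Münch and Peyerimhoff [KLMP1] attach to each positive function $g$ the carré du champ
$$\Gamma_gv(x)=\sum_y\partial_1\theta(g_x,g_y)\,\nabla v(x,y)^2\,Q(x,y).$$
They show that $\langle g,\Gamma_gv\rangle=\mathcal A_g(v)$. We integrate $\Gamma_g$ against a density unrelated to $g$, a possibility they mention but do not pursue. Write $\Upsilon(z)=e^z-1-z$.

**Lemma 4.** For $g>0$, $\rho\ge0$ and every $v$,
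$$\frac{\Delta g}g-\Delta\log g=\Gamma_g(\log g),\qquad\langle\rho,\Gamma_gv\rangle\ge\mathcal A_\rho(v).$$

*Proof.* Let $z=\log(g_y/g_x)$. Taylor's formula gives
$$z^2\partial_1\theta(g_x,g_y)=z^2\int_0^1(1-p)e^{pz}dp=\Upsilon(z).$$
Summing against $Q(x,y)$ proves the identity. By the weighted AM–GM inequality (compare [EM, Lemma 2.2]),
$$\rho_x\partial_1\theta(g_x,g_y)+\rho_y\partial_1\theta(g_y,g_x)=\int_0^1\big[(1-p)\rho_xe^{pz}+p\rho_ye^{(p-1)z}\big]dp\ge\theta(\rho_x,\rho_y).$$
Symmetrising $\langle\rho,\Gamma_gv\rangle$ in $x,y$ proves the inequality. ∎

Put $t_\kappa=\int_0^te^{-2\kappa s}ds$ and $\operatorname{osc}u=\max u-\min u$.

**Lemma 5.** Suppose $\mathrm{Ric}\ge-\kappa$. Let $t>0$ and $u:X\to\mathbb R$.

(i) There is a function $\varphi$ with
$$P_tu\le\varphi\le\log P_te^u,\qquad\operatorname{Lip}(\varphi)^2\le\frac{\operatorname{osc}u}{t_\kappa}.$$

(ii) For all $x,y$,
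$$P_tu(x)\le\log P_te^u(y)+\frac{d_{\mathcal W}(x,y)^2}{4t_\kappa}.$$

*Proof.* Let $g_s=P_{t-s}e^u$ and $\varphi_s=P_s\log g_s$. For every density $\rho$, Lemma 4 and (1) give
$$-\langle\rho,\partial_s\varphi_s\rangle=\langle P_s\rho,\Gamma_{g_s}(\log g_s)\rangle\ge\mathcal A_{P_s\rho}(\log g_s)\ge e^{-2\kappa s}\mathcal A_\rho(\varphi_s).\tag{5}$$
In particular, $\varphi_s$ decreases pointwise from $\log P_te^u$ to $P_tu$.

For (i), take $\varphi=t_\kappa^{-1}\int_0^te^{-2\kappa s}\varphi_s\,ds$. Convexity of $\mathcal A_\rho$ and (5) give
$$t_\kappa\mathcal A_\rho(\varphi)\le\langle\rho,\varphi_0-\varphi_t\rangle\le\operatorname{osc}u.$$

For (ii), take an admissible curve $(\rho_r,\xi_r)$ from $\delta_y$ to $\delta_x$, and put $r=r(s)=s_\kappa/t_\kappa$. Then
$$\frac d{ds}\langle\rho_r,\varphi_s\rangle\le-e^{-2\kappa s}\mathcal A_{\rho_r}(\varphi_s)+r'\mathcal A_{\rho_r}(\xi_r,\varphi_s)\le\frac{r'}{4t_\kappa}\mathcal A_{\rho_r}(\xi_r).$$
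Integrate, and take the infimum over curves. ∎

Part (ii) is Wang's log-Harnack inequality with its Riemannian constant, and the interpolation $\varphi_s$ is the one used for diffusions [W]. Ding, Liu and Zhou [DLZ] proved a version under discrete Bakry–Émery curvature, with a constant depending on $Q_{\min}$.

## 3. Gaussian concentration

As in Ledoux's approach [L], concentration will show that the heat flow disperses small sets. We first prove that such dispersal gives a modified log-Sobolev inequality.

**Proposition 6.** Suppose $\mathrm{Ric}\ge-\kappa$. Let $t,r_0>0$ and $a_0\in(0,\frac12]$ satisfy $\beta(r_0)<a_0/2$ and
$$\pi(P_t\mathbf 1_A>\tfrac18)\le\pi(A)^{16}\qquad\text{whenever }\pi(A)\le a_0.\tag{6}$$
Then $\alpha\ge c(\kappa,t,r_0,a_0)>0$.

*Proof.* **Step 1: a spectral gap.** Let $0<a=\pi(A)\le\frac12$ and $J=\langle\mathbf 1_A,P_t\mathbf 1_{A^c}\rangle$. If $a\le a_0$, then (6) gives $J\ge a-a/8-a^{16}\ge a/2$.

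Now let $a>a_0$. Fix $R\ge1$ with $R/2-\log2>2r_0\sqrt{R/t_\kappa}$. We claim that $J>a_0e^{-R}/4$. Otherwise, by Markov's inequality and reversibility, both sets
$$A\cap\{P_t\mathbf 1_A\ge\tfrac12\},\qquad A^c\cap\{P_t\mathbf 1_A\le e^{-R}\}$$
have measure at least $a_0/2$.

Apply Lemma 5(i) to $u=R\mathbf 1_A$. The resulting $\varphi$ is at least $R/2$ on the first set and at most $\log2$ on the second. If $m$ is a median of $\varphi$, the bound $\beta(r_0)<a_0/2$ forces
$$R/2\le m+r_0\sqrt{R/t_\kappa},\qquad\log2\ge m-r_0\sqrt{R/t_\kappa}.$$
This contradicts the choice of $R$.

The kernel $P_t$ therefore has conductance $\Phi:=\min_{0<\pi(A)\le1/2}J/\pi(A)\ge a_0e^{-R}/2$. Cheeger's inequality $1-e^{-\lambda t}\ge\Phi^2/2$ [SJ] gives $\lambda\ge\lambda_0(\kappa,t,r_0,a_0)>0$.

**Step 2: exponential moments.** Set
$$K=\max\big(8,\,4\log(1/a_0)\big),\qquad T=\max\big(t,(K+5)/\lambda_0\big).$$
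We claim that
$$\pi(e^u)=1\quad\Longrightarrow\quad\pi(e^{2P_Tu})\le1.\tag{7}$$

Let $v=\max(u,-2)$, $m=\pi(v)$ and $\eta=\pi(\Upsilon(v))$. Pointwise, $e^u-1-v\ge\Upsilon(v)/2$ and $v^2\le4\Upsilon(v)$. Hence
$$-2\le m\le-\eta/2,\qquad\pi(v^2)\le4\eta.$$

Fix $r\ge K$ and let $A=\{v>r/4\}$. Since $e^x\le2\Upsilon(x)$ for $x\ge2$,
$$\pi(A)\le\min(1,2\eta)e^{-r/4}\le a_0,\qquad\pi\big((v-4r)_+\big)\le2\eta e^{-4r}.$$
Also $v\le r/4+4r\mathbf 1_A+(v-4r)_+$. So $P_tv>r$ requires either $P_t\mathbf 1_A>\frac18$ or $P_t(v-4r)_+>2$. By (6) and Markov's inequality,
$$\pi(P_tv>r)\le3\eta e^{-4r}\qquad(r\ge K).$$
For the convex function $G(x)=(e^{3x}-e^{3K})_+$, Jensen's inequality and integration of this tail give
$$\pi(G(P_Tv))\le\pi(G(P_tv))\le9\eta e^{-K}.$$

Let $z=P_Tv-m$. Then $\pi(z)=0$ and $\pi(z^2)\le4\eta e^{-2\lambda T}$. There are two cases.

* Where $z\le K+3$, we have $\Upsilon(2z)\le2e^{2K+6}z^2$.
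* Where $z>K+3$, we have $P_Tv>K+1$, so $\Upsilon(2z)\le e^4e^{2P_Tv}\le2e^{3-K}G(P_Tv)$.

Thus $\pi(\Upsilon(2z))\le(8e^{-4}+18e^{3-2K})\eta\le\eta$. Consequently
$$\pi(e^{2P_Tu})\le e^{2m}\big(1+\pi(\Upsilon(2z))\big)\le e^{-\eta}(1+\eta)\le1,$$
which is (7).

**Step 3: conclusion.** For a positive density $f$, take $u=\log P_Tf$. By (2) and (7),
$$2H(P_Tf)=\langle f,2P_Tu\rangle\le H(f).$$
Then (3) gives $H(f)/2\le\int_0^TI(P_sf)\,ds\le Te^{2\kappa T}I(f)$. ∎

### Proof of Theorem 1(a)

By (4) and scaling, it suffices to prove $\alpha\ge c$ when $\beta(r)\le e^{-r^2}$. We verify (6) with $t=4096$ and $a_0=e^{-23}$.

Let $\pi(A)=e^{-L}\le a_0$ and $u=L\mathbf 1_A$, so that $\pi(e^u)\le2$. The function $\varphi$ of Lemma 5(i) satisfies $\operatorname{Lip}(\varphi)\le\sqrt L/64$. Markov's inequality gives $\pi(\varphi\le\log4)\ge\frac12$. Hence
$$\pi(P_t\mathbf 1_A>\tfrac18)\le\pi(\varphi-\log4>L/16)\le\beta(4\sqrt L)\le e^{-16L}.$$
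Proposition 6 applies with universal parameters.

For the converse, let $\operatorname{Lip}(v)\le1$ and $\rho=e^{sv}/\pi(e^{sv})$. Then $\alpha H(\rho)\le I(\rho)=s^2\mathcal A_\rho(v)\le s^2$. Since $H(\rho)=s^2\frac d{ds}\big[s^{-1}\log\pi(e^{sv})\big]$, integration (Herbst's argument) gives
$$\pi(e^{s(v-\pi(v))})\le e^{s^2/\alpha}\qquad(s\in\mathbb R).$$
So $\pi(v>r)\,\pi(v\le0)\le e^{-sr+2s^2/\alpha}$ for $s\geq 0$. Take $s=\alpha r/4$. ∎

### Proof of Theorem 1(b)

Scale so that $\gamma=1$ and $\kappa<2$. Choose $t$ with $q:=4t_\kappa>1$, and choose $p\in(1,q)$. Write $\Lambda(u)=\log\pi(e^u)$.

If $\Lambda(u)=0$, the set $B=\{P_te^u\le2\}$ has measure at least $\frac12$. Lemma 5(ii) gives $P_tu\le\log2+d_{\mathcal W}(\cdot,B)^2/q$. Therefore $\pi(P_tu>\log2+r)\le Me^{-qr}$, and
$$\pi(e^{pP_tu})\le2^p\Big(1+\frac{Mp}{q-p}\Big)=:e^{pK_1}.$$
By adding constants to $u$, we get $p^{-1}\Lambda(pP_tu)\le\Lambda(u)+K_1$ for every $u$. Iteration yields
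$$p^{-n}\Lambda(p^nP_{nt}u)\le\Lambda(u)+K_2,\qquad K_2=K_1p/(p-1).$$

Fix $n$ with $p^n\ge256$. Let $\pi(A)=e^{-L}$ with $L\ge16(K_2+\log2)$, and take $u=L\mathbf 1_A$. Then
$$\pi(P_{nt}\mathbf 1_A>\tfrac18)\le\exp\big(p^n(\log2+K_2-L/8)\big)\le e^{-16L}.$$
Since $\beta\le\beta_{\mathcal W}$, Proposition 6 applies with parameters depending only on $\kappa$ and $M$. ∎

## 4. Exponential concentration

From now on, $\mathrm{Ric}\ge0$. For $L\ge1$, let $\mathcal D_L$ be the set of densities bounded by $e^L$. For $f\in\mathcal D_L$ write
$$f_t=P_tf,\qquad u_t=\log(1+f_t)\in[0,2L].$$
We use the regularised entropy
$$N(f)=\langle1+f,\log(1+f)\rangle-2\log2=2H\Big(\frac{1+f}2\Big).$$
It satisfies $H(f)-2\log2\le N(f)\le H(f)$. Put also
$$w(f)=\sup_{\operatorname{Lip}(v)\le1}\langle f-1,v\rangle,\qquad h(f)=\sup_{\operatorname{Lip}(v)\le1}\mathcal E(f,v).$$
Since $P_s$ contracts $\operatorname{Lip}$,
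$$\langle f-f_t,v\rangle=\int_0^t\mathcal E(f,P_sv)\,ds\le t\,h(f)\operatorname{Lip}(v).\tag{8}$$
Moreover,
$$h(f)\le\sqrt{I(f)}\quad(\text{if }f>0),\qquad h(f)\le2\,\mathcal E(\sqrt f)^{1/2}+\ell\,\mathcal E(\sqrt f).\tag{9}$$
Both bounds follow from Cauchy–Schwarz. For the second, use $\theta\ge\min$ to get
$$|\nabla f|\le2\sqrt{\theta(f_x,f_y)}\,|\nabla\sqrt f|+|\nabla\sqrt f|^2.$$

**Lemma 7.** For $f\in\mathcal D_L$ and $T>0$,
$$N(f_T)\le w(f)\sqrt{2L/T},\qquad N(f)-N(f_T)\le7h(f)\sqrt{LT}.$$

*Proof.* For $t>0$, Lemma 5(i) gives $\varphi$ with $P_tu_t\le\varphi\le u_{2t}$ and $\operatorname{Lip}(\varphi)\le\sqrt{2L/t}$. Thus
$$N(f_t)+2\log2=\langle1+f,P_tu_t\rangle\le\langle1+f,\varphi\rangle.$$
By Jensen's inequality, $\pi(\varphi)\le\pi(u_{2t})\le\log2$. So $N(f_t)\le\langle f-1,\varphi\rangle$, which proves the first claim.

We also have $N(f_{2t})+2\log2\ge\langle1+f_{2t},\varphi\rangle$. By (8),
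$$N(f_t)-N(f_{2t})\le\langle f-f_{2t},\varphi\rangle\le2h(f)\sqrt{2Lt}.$$
Sum over $t=2^{-k}T$, $k\ge1$. ∎

**Lemma 8.** Suppose $S>0$ satisfies
$$N(P_{S^2L}f)\le L/50\qquad\text{for all }L\ge1\text{ and }f\in\mathcal D_L.\tag{10}$$
Then $1/\lambda\le C(S^2+S\ell)$.

*Proof.* We begin with Maz'ya's dyadic truncation. Let $g$ be the positive part of a $\lambda$-eigenfunction, with the sign chosen so that $\pi(g>0)\le\frac12$. Then $g\neq0$ and $\mathcal E(g)\le\lambda\pi(g^2)$. For $k\in\mathbb Z$ put
$$g_k=\min\big((2^{-k}g-1)_+,1\big),\qquad a_k=\pi(g>2^k).$$
We have $\sum_k4^k\mathcal E(g_k)\le\mathcal E(g)$ and $\pi(g^2)\le3\sum_k4^ka_k$. Hence
$$\sum_k4^k\big(\mathcal E(g_k)/\lambda+a_k\big)\le4\sum_k4^ka_k=16\sum_k4^ka_{k+1}.$$
Choose $k$ with $a_{k+1}>0$ and $\mathcal E(g_k)/\lambda+a_k\le16a_{k+1}$.

Set $f=g_k^2/\pi(g_k^2)$, $a=a_k\le\frac12$ and $L=\log(16/a)$. Since $\pi(g_k^2)\ge a_{k+1}$, we have
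$$f\in\mathcal D_L,\qquad\mathcal E(\sqrt f)\le16\lambda.$$
The support of $f$ has measure $a$, so Jensen's inequality gives
$$N(f)\ge(1+a)\log(1+1/a)-2\log2\ge\max(\tfrac14,L-5)\ge L/21.$$
Here the bound $\frac14$ holds because the function of $a$ is decreasing and exceeds $\frac14$ at $a=\frac12$.

Lemma 7 with $T=S^2L$, together with (10), gives $7h(f)SL\ge L/50$. By (9),
$$\frac1{350S}\le8\sqrt\lambda+16\ell\lambda.$$
One of the two terms on the right is at least $1/(700S)$, which proves the lemma. ∎

### Proof of Theorem 2

(b) By (4), $\beta(r)\le e^{-r/S_1}$ with $S_1=S/\log2$. If $f\in\mathcal D_L$ and $v$ has median $0$ and $\operatorname{Lip}(v)\le1$, then
$$\langle f-1,v\rangle\le\langle f,v_+\rangle+\pi(v_-)\le\int_0^\infty\min(1,e^{L-r/S_1})\,dr+S_1\le3S_1L.$$
So $w(f)\le3S_1L$. By Lemma 7, condition (10) holds with $250S_1$ in place of $S$. Apply Lemma 8.

(a) Let $X=\{0,1\}$, $Q(0,1)=\varepsilon$ and $Q(1,0)=1-\varepsilon$. Then $\pi(\{1\})=\varepsilon$ and
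$$P_tv=e^{-t}v+(1-e^{-t})\pi(v),$$
so $\lambda=1$. Since $P_t\rho\ge e^{-t}\rho$,
$$\mathcal A_{P_t\rho}(v)\ge e^{-t}\mathcal A_\rho(v)\ge\mathcal A_\rho(P_tv).$$
Thus $\mathrm{Ric}\ge0$.

Take $\varepsilon=e^{-L}\le\frac14$. A curve that gives mass $p(r)$ to the point $1$ has action
$$\int_0^1\frac{p'^2\,dr}{\theta\big((1-\varepsilon)p,\varepsilon(1-p)\big)}\le\int_0^1\frac{p'^2\,dr}{p(1-p)\,\theta(1-\varepsilon,\varepsilon)}\le2L\int_0^1\frac{p'^2\,dr}{p(1-p)}.$$
Let $p$ be the squared sine of an angle increasing linearly from zero to a right angle. The last integral is then less than $10$. Hence $\ell\le d_{\mathcal W}(0,1)\le5\sqrt L$.

Every set of measure at least $\frac12$ contains $0$. Therefore
$$\beta_{\mathcal W}(r)\le e^{-L}\mathbf 1_{r\le5\sqrt L}\le e^{-\gamma r},\qquad\gamma=\sqrt L/5.$$
Here $\lambda/\gamma^2=25/L\to0$, and rescaling to $\gamma=1$ proves (a). The scale-invariant quantity $\lambda(S^2+S\ell)$ stays bounded, so these chains attain the bound in (b). ∎

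**Remark.** The chain with $\varepsilon=\frac12$ satisfies $\beta_{\mathcal W}(r)\le Me^{-\gamma r^2}$ with $\gamma=\log(2M)/d_{\mathcal W}(0,1)^2$, for every $M\ge1$. So the dependence on $M$ in Theorem 1(a) is optimal.

## 5. First moments

Milman's proof uses concavity of the isoperimetric profile. We use instead convexity of the entropy in time, together with an induction on scales. The first ingredient is concentration of the information content, in the spirit of Salez's work on cutoff [S].

For $f\in\mathcal D_L$, put
$$\psi_t=P_tu_t,\qquad D_t(x)=\sum_yP_t(x,y)\,|u_t(y)-\psi_t(x)|.$$

**Lemma 9.** If $L\ge16$ and $t>0$, then $\langle f,D_t\rangle\le L^{3/4}\big(10+\ell\sqrt{L/t}\big)$.

*Proof.* Let $s=t/\sqrt L\le t/4$. Lemma 5(i) gives $\varphi$ with
$$P_su_{t-s}\le\varphi\le u_t,\qquad\operatorname{Lip}(\varphi)^2\le2L/s.$$
Since $x\log(1+x)$ is convex,
$$\langle f_{t-2s},\varphi\rangle\ge\langle f_{t-s},u_{t-s}\rangle\ge\langle f_t,u_t\rangle.$$
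Also $I(f_{t-2s})\le H(f)/(t-2s)\le2L/t$. By (8) and (9),
$$\langle f_t,|u_t-\varphi|\rangle\le\langle f_{t-2s}-f_t,\varphi\rangle\le2s\sqrt{2L/t}\sqrt{2L/s}=4L^{3/4}.\tag{11}$$

Next, let $v_r=P_{t-r}\varphi$. Since $\theta(a,b)\ge\sqrt{ab}$, we have $\frac{a+b}2\le\theta(a,b)+\frac12(\sqrt a-\sqrt b)^2$. Hence
$$\frac d{dr}\langle f_r,v_r^2\rangle=\sum_{x,y}\frac{f_r(x)+f_r(y)}2\nabla v_r(x,y)^2Q(x,y)\pi(x)\le\operatorname{Lip}(\varphi)^2\big(2+\ell^2\mathcal E(\sqrt{f_r})\big).$$
As $\int_0^t\mathcal E(\sqrt{f_r})\,dr\le H(f)/4\le L/4$, integration gives
$$\langle f,P_t\varphi^2-(P_t\varphi)^2\rangle\le L^{3/2}(4+\ell^2L/t).\tag{12}$$
By the triangle inequality and Cauchy–Schwarz, $\langle f,D_t\rangle$ is at most twice the left side of (11) plus the square root of the left side of (12). ∎

Define
$$\tau(L)=\min\{t\ge0:\ H(P_tf)\le L^{31/32}\text{ for all }f\in\mathcal D_L\}.$$
This is finite by ergodicity. It vanishes for large $L$, because $H\le\log(1/\min\pi)$.

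**Lemma 10.** There is a universal $L_*$ with the following property. Let $L\ge L_*$ and $\varepsilon=L^{-1/32}$. If $R\ge\ell^2$ and $\tau(2L)\le2RL$, then
$$\tau(L)\le(2+20\varepsilon)\big(\tau(L/2)+\varepsilon RL\big).\tag{13}$$

*Proof.* All numerical inequalities below hold once $L_*$ is large. Let $T$ be the right side of (13) and fix $f\in\mathcal D_L$. We must show $H(f_T)\le\varepsilon L$. The *mass* of a set $B$ means $\langle f,\mathbf 1_B\rangle$.

**Step 1: partition the starting points.** Put $n=\lceil2/\varepsilon\rceil$ and $t_j=j\varepsilon RL$ for $1\le j\le n$. Call $x$ *good* if $D_{t_j}(x)\le\varepsilon^3L$ for all $j$. Since $L^{3/4}=\varepsilon^8L$ and $\ell\sqrt{L/t_j}\le\varepsilon^{-1/2}$, Lemma 9 shows that the other points have mass at most
$$11n\,\varepsilon^{8-1/2-3}\le\varepsilon^2.$$

Let $y=L/2-2\varepsilon L$. Let $B_j$ be the set of good $x$ for which $j$ is the first index with $\psi_{t_j}(x)\le y$. Let $B_\infty$ be the set of remaining good points. Call one of these sets *heavy* if its mass is at least $1/L$. The complement of the union of the heavy sets has mass at most
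$$\varepsilon^2+(n+1)/L\le2\varepsilon^2.$$

For a heavy set $B$, let $g=f\mathbf 1_B/\langle f,\mathbf 1_B\rangle$ and $g_t=P_tg$. Then $g_t\le Lf_t\le e^{2L}$. Since $\pi(e^{u_t})=2$, inequality (2) gives
$$\langle g,\psi_t\rangle=\langle g_t,u_t\rangle\le H(g_t)+\log2.\tag{14}$$

The set $B_\infty$ is not heavy. Otherwise, $t_n\ge\tau(2L)$ and (14) would give $y<\langle g,\psi_{t_n}\rangle\le2\varepsilon L+\log2$, which is false.

**Step 2: pass to the scale $L/2$.** Let $B=B_j$ be heavy. Its points are good and satisfy $\psi_{t_j}\le y$. By Markov's inequality, the set $E=\{u_{t_j}>L/2-\varepsilon L\}$ therefore satisfies
$$p:=\langle g_{t_j},\mathbf 1_E\rangle\le\varepsilon^2.$$
Write $g_{t_j}=(1-p)g'+pg''$, where $g'$ and $g''$ are densities supported on $E^c$ and $E$. Omit the second term if $p=0$. Then
$$g'\le2Le^{L/2-\varepsilon L}\le e^{L/2},\qquad pH(g'')\le p\log(e^{2L}/p)\le2\varepsilon^2L+1.$$
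At time $b=t_j+\tau(L/2)$, convexity of $H$ gives
$$H(g_b)\le(L/2)^{31/32}+2\varepsilon^2L+1\le0.6\,\varepsilon L.\tag{15}$$

**Step 3: show that $b\le T$.** This is clear for $j=1$. For $j\ge2$ we have $\psi_{t_{j-1}}>y$ on $B_j$, so (14) gives $H(g_{t_{j-1}})\ge L/2-3\varepsilon L$. Also $H(g)\le L+\log L\le(1+\varepsilon)L$. Convexity of $t\mapsto H(g_t)$ on $[0,b]$, with (15), yields
$$\frac L2-3\varepsilon L\le\frac{b-t_{j-1}}b(1+\varepsilon)L+\varepsilon L.$$
Since $b-t_{j-1}=\tau(L/2)+\varepsilon RL$ and $(1+\varepsilon)/(\frac12-4\varepsilon)\le2+20\varepsilon$, we obtain $b\le T$.

**Step 4: sum over the pieces.** By (14), (15) and Step 3, every heavy set satisfies $\langle g,\psi_T\rangle\le0.6\,\varepsilon L+\log2$. Elsewhere we use $\psi_T\le2L$. Thus
$$H(f_T)\le\langle f,\psi_T\rangle\le0.6\,\varepsilon L+\log2+4\varepsilon^2L\le\varepsilon L.\qquad∎$$

### Proof of Theorem 3

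If $\operatorname{Lip}(v)\le1$, then $\operatorname{Var}_\pi(v)\le\mathcal A_{\mathbf 1}(v)/\lambda\le1/\lambda$. This proves $\sigma^2\le1/\lambda$.

For the upper bound, put $\varepsilon_k=2^{-k/32}$. Fix a universal $k_0$ with $L_0:=2^{k_0}\ge L_*$ and $\sum_{k\ge k_0}\varepsilon_k\le1/100$. Let
$$c_k=\tau(2^k)/2^k,\qquad R=\max\Big(\ell^2,\ \sup_{k\ge k_0}c_k\Big)<\infty.$$
For $k>k_0$, Lemma 10 gives
$$c_k\le(1+10\varepsilon_k)(c_{k-1}+2\varepsilon_kR)\le c_{k-1}+13\varepsilon_kR.$$
Summing gives $c_k\le c_{k_0}+R/2$ for all $k\ge k_0$. Hence $R\le\max(\ell^2,2c_{k_0})$.

Let $1\le L\le L_0$ and $f\in\mathcal D_L$. Since $\langle f-1,v\rangle=\langle f,v-\pi(v)\rangle$, we have $w(f)\le e^{L_0}\sigma$. By Lemma 7,
$$N(P_{S^2L}f)\le1/50\qquad\text{whenever }S\ge S_0:=100e^{L_0}\sigma.\tag{16}$$
Taking $L=L_0$ and using $H\le N+2\log2$ shows that $c_{k_0}\le S_0^2$. Therefore
$$S^2:=\max(S_0^2,2R)\le C(\sigma^2+\ell^2).$$

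It remains to check (10) for this $S$. For $L\le L_0$ it follows from (16). For $L>L_0$, choose $k$ with $L\le2^k<2L$. Then $\tau(2^k)\le2^kR\le S^2L$, so every $f\in\mathcal D_L$ satisfies
$$N(P_{S^2L}f)\le H(P_{S^2L}f)\le\varepsilon_k2^k\le L/50.$$
Lemma 8 now gives $1/\lambda\le C(S^2+S\ell)\le C'(\sigma^2+\ell^2)$. ∎

## References

[DLZ] Y. Ding, S. Liu, C. Zhou, *Wang's log-Harnack inequality for Markov chains and its applications*, arXiv:2611.02010.

[EF] M. Erbar, M. Fathi, *Poincaré, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature*, J. Funct. Anal. 274 (2018); arXiv:1612.00514.

[EM] M. Erbar, J. Maas, *Ricci curvature of finite Markov chains via convexity of the entropy*, Arch. Ration. Mech. Anal. 206 (2012).

[GRS] N. Gozlan, C. Roberto, P.-M. Samson, *From concentration to logarithmic Sobolev and Poincaré inequalities*, J. Funct. Anal. 260 (2011).

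[KLMP1] S. Kamtue, S. Liu, F. Münch, N. Peyerimhoff, *Bakry-Émery calculus for entropic curvature, new diameter estimates, and spectral gaps*, arXiv:2312.09686.

[KLMP2] S. Kamtue, S. Liu, F. Münch, N. Peyerimhoff, *Entropic curvature not comparable to other curvatures – or is it?*, arXiv:2404.04581.

[L] M. Ledoux, *From concentration to isoperimetry: semigroup proofs*, Contemp. Math. 545 (2011).

[M1] E. Milman, *On the role of convexity in isoperimetry, spectral gap and concentration*, Invent. Math. 177 (2009).

[M2] E. Milman, *Isoperimetric and concentration inequalities: equivalence under curvature lower bound*, Duke Math. J. 154 (2010).

[Mü] F. Münch, *Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality*, arXiv:2309.06493.

[S] J. Salez, *Cutoff for non-negatively curved Markov chains*, arXiv:2102.05597.

[SJ] A. Sinclair, M. Jerrum, *Approximate counting, uniform generation and rapidly mixing Markov chains*, Inform. and Comput. 82 (1989).

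[W] F.-Y. Wang, *Harnack inequalities on manifolds with boundary and applications*, J. Math. Pures Appl. 94 (2010).
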